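\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{\bf Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\tor}{\mathbb T}
\newcommand{\ga}{\gamma}
\newcommand{\gi}{\gamma^{-1}}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\dxx}{\partial_x^2}

\title{A Direct Proof of Global Existence for Infinite Energy Euler Flows of Stagnation-Point Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

Saxton and T\i\u{g}lay proved that periodic stagnation-point solutions of the incompressible Euler equations exist for all time in three and higher dimensions. We give a short, self-contained proof. The solution is constructed by quadratures from a known representation formula, and one application of Minkowski's inequality shows that its lifespan is infinite. In three dimensions the same step gives the exact lifespan of every $C^1$ solution.

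\section{Introduction}

Whether a perfect fluid develops a singularity can sometimes be decided for flows which grow linearly at infinity. For those of stagnation-point form, the Euler equations in $\RR^n$ reduce to a nonlocal equation in one space variable, a case of the generalized inviscid Proudman--Johnson equation. Childress, Ierley, Spiegel and Young \cite{CISY} found blow up for such flows in a two-dimensional strip. Saxton and T\i\u{g}lay \cite{ST} showed that, for $n\geq3$, periodic data in $W^{2,p}$ with $p=\frac{n-1}{n-3}$ lead to global solutions.

Their proof has three stages. Local solutions are obtained by the method of Ebin and Marsden \cite{EM}, which requires showing that a nonlocal vector field on the group of $C^1$ diffeomorphisms is continuously differentiable. An a priori estimate is then derived from a third order form of the equation, and finally the solution is continued. Okamoto \cite{O} also proved global existence by an a priori estimate, starting from the $H^2$ local theory of Okamoto and Zhu \cite{OZ}.

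The work closest to ours is that of Sarria and Saxton \cite{SS1}, \cite{SS2}. Starting from a given solution, they found that a power of the Jacobian of its flow obeys a linear ordinary differential equation. This led them to a representation formula and to an integral for the blow up time. They analyzed the integral asymptotically for particular classes of data, chiefly those whose derivative follows a power law near each of finitely many maxima. Kogelbauer \cite{K} reached the formula through Liouville's equation, again assuming local well-posedness, and drew from it criteria for blow up and global existence. A geometric interpretation is given by Bauer, Le Brigant, Lu and Maor \cite{BLLM}. A similar change of time was used earlier by Constantin \cite{C} for another family of infinite energy flows.

In this paper we take the formula of Sarria and Saxton as the {\em definition} of the solution, and check directly that it gives the only classical solution for arbitrary $C^1$ data. Our main observation is that, for $n\geq 3$, the lifespan $T_*$ of the solution with data $u_0$ satisfies
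\[
T_*\;\geq\;(n-1)\,\Big\|\frac{1}{\max u_0'-u_0'}\Big\|_{L^{(n-1)/2}},
\]
an inequality we have not found in the literature. By H\"older's inequality its right side is infinite when $u_0\in W^{2,p}$. None of the three stages above is then needed, and neither is any asymptotic analysis. The papers just mentioned are cited for credit only: no result from them is assumed.

Section \ref{equation} states the equation. Section \ref{local} constructs the solution, and so also recovers the $C^1$ well-posedness theorem of \cite{ST}. Section \ref{global} proves global existence. There we also show that for $n=3$, where $p=\infty$, continuity in time must in general be understood in the weak-$*$ sense.

\section{The {\em n\,}-Dimensional Equation}
\label{equation}

Let $\tor=\RR/\mathbb Z$ and write $\|\cdot\|_r$ for the norm of $L^r(\tor)$. For velocity fields
\[
{\bf u}(x,{\bf x}',t)=\Big(u(x,t),\,-\tfrac{1}{n-1}\,\dx u(x,t)\,{\bf x}'\Big),\qquad x\in\tor,\quad {\bf x}'\in\RR^{n-1},
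\]
with pressure periodic in $x$, the Euler equations lead to the problem studied in \cite{ST},
\begin{equation}
\dt u+u\dx u=\tfrac{n}{n-1}\,\dx^{-2}\dx\big((\dx u)^2\big),\qquad u(\cdot,0)=u_0 .
\label{eq:main}
\end{equation}
Here $\dx^{-2}\dx\phi$ is the primitive of $\phi-\int_\tor\phi\,dx$ which has mean zero. A {\em classical solution} on $[0,T)$ is a solution in the space
\[
C^0([0,T),C^1(\tor))\cap C^1([0,T),C^0(\tor))=C^1(\tor\times[0,T)).
\]

A function $u$ in this space, with $u(\cdot,0)=u_0$, solves (\ref{eq:main}) if and only if $\dt u+u\dx u$ has a continuous $x$-derivative and
\begin{equation}
\dx(\dt u+u\dx u)-\tfrac{n}{n-1}(\dx u)^2=f(t),\qquad \int_\tor u\,dx=\int_\tor u_0\,dx,
\label{eq:split}
\end{equation}
for some function $f$ of time alone. Indeed, integration over $\tor$ forces $f=-\frac{n}{n-1}\int_\tor(\dx u)^2dx$. The first condition therefore says that the two sides of (\ref{eq:main}) have the same $x$-derivative, and the second that they have the same mean.

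\section{Local Existence of Classical Solutions}
\label{local}

Throughout we write
\[
m=n-1,\qquad g=u_0',\qquad M=\max g .
\]
Since $g$ has mean zero, $M>0$ unless $u_0$ is constant, in which case we put $1/M=\infty$. For $0\leq s<1/M$ define
\begin{equation}
K(s)=\Big(\int_\tor(1-sg)^{-m}dx\Big)^{1/m},\qquad \tau(s)=m\int_0^sK(r)^2\,dr,
\label{eq:K}
\end{equation}
and let $T_*=\lim_{s\uparrow1/M}\tau(s)\in(0,\infty]$. Up to normalization, these are the quantities introduced in \cite{SS1}.

\begin{theorem}
\label{th:local}
Let $n>1$ and $u_0\in C^1(\tor)$. Then (\ref{eq:main}) has a classical solution $u$ on $[0,T_*)$, and every classical solution is a restriction of $u$. If $T<T_*$ and $u_{0,k}\to u_0$ in $C^1(\tor)$, then the corresponding solutions exist on $[0,T]$ for large $k$ and converge to $u$ in $C^1(\tor\times[0,T])$.
\end{theorem}

We first rewrite (\ref{eq:split}) along characteristics. By a {\em flow} we mean a function $\ga(x,t)$ such that
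\[
\ga-x\in C^2([0,T),C^1(\tor)),\qquad \ga(x,0)=x,\qquad J:=\dx\ga>0 .
\]
Its {\em velocity} is $u=\dot\ga\circ\gi$, where dots denote time derivatives, and inverses and compositions are taken in $x$. Every classical solution is the velocity of a flow: the solution of $\dot\ga=u\circ\ga$, $\ga(x,0)=x$, is $C^1$ with $J>0$, and (\ref{eq:main}) shows that $\ddot\ga=(\dt u+u\dx u)\circ\ga$ lies in $C^0([0,T),C^1(\tor))$.

For any flow, the inverse function theorem shows that $u$ is $C^1$ and that $\dt u+u\dx u=\ddot\ga\circ\gi$ has a continuous $x$-derivative. By the chain rule,
\[
\dx u\circ\ga=\dot J/J,\qquad \big(\dx(\dt u+u\dx u)\big)\circ\ga=\ddot J/J .
\]
The function $w=J^{-1/m}$ satisfies $-m\ddot w/w=\ddot J/J-\frac{n}{n-1}(\dot J/J)^2$. Hence (\ref{eq:split}) is equivalent to
\begin{equation}
m\ddot w+f(t)\,w=0,\qquad \int_\tor\dot\ga\,J\,dx=\int_\tor u_0\,dx .
\label{eq:lag}
\end{equation}

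\medskip\noindent
{\bf Proof of Theorem \ref{th:local}.}
{\em Existence.} The function $K$ is smooth and positive, with $K(0)=1$ and $K'(0)=\int_\tor g\,dx=0$. So $\tau$ has a smooth inverse $s(t)$ on $[0,T_*)$. Put $a(t)=K(s(t))$, so that $\dot s=1/(ma^2)$, and define
\begin{equation}
w=a\,(1-sg),\qquad J=w^{-m},\qquad \ga(x,t)=c(t)+\int_0^xJ(y,t)\,dy,
\label{eq:formula}
\end{equation}
where, as in \cite{K}, the translation $c$ is chosen to fix the mean:
\begin{equation}
c(0)=0,\qquad \dot c=\int_\tor u_0\,dx-\int_0^1J(x,t)\int_0^x\dot J(y,t)\,dy\,dx .
\label{eq:c}
\end{equation}
The definition of $K$ gives $\int_\tor J\,dx=1$. Thus $\ga$ is a flow, and (\ref{eq:c}) is the second condition in (\ref{eq:lag}). Differentiating $w$ twice, we find
\[
\dot w=\dot a\,(1-sg)-\frac{g}{ma},\qquad \ddot w=\ddot a\,(1-sg),
\]
so the first condition holds with $f=-m\ddot a/a$. The velocity $u$ of $\ga$ therefore satisfies (\ref{eq:split}), and
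\begin{equation}
\dx u\circ\ga=-\frac{m\dot w}{w}=\frac{g}{a^2(1-sg)}-\frac{m\dot a}{a}.
\label{eq:ux}
\end{equation}
At $t=0$ the right side equals $g$. So $u(\cdot,0)$ and $u_0$ have the same derivative and the same mean, and hence coincide.

\smallskip
{\em Uniqueness.} Here we follow the derivation in \cite{SS1}. Take any classical solution on $[0,T)$, with its flow. Then $w$ solves the linear equation in (\ref{eq:lag}), with $f$ continuous and $(w,\dot w)=(1,-g/m)$ at $t=0$. Hence $w=a-bg$, where $a(t)$ and $b(t)$ solve the same equation with data $(1,0)$ and $(0,1/m)$. Their Wronskian is $a\dot b-\dot ab=1/m$, and $a=\int_\tor w\,dx>0$. Thus $s=b/a$ satisfies
\[
s(0)=0,\qquad \dot s=1/(ma^2),\qquad w=a\,(1-sg).
\]
Now $w>0$ gives $s<1/M$, and $\int_\tor J\,dx=1$ gives $a=K(s)$. It follows that $\tau(s(t))=t$. So $T\leq T_*$ and the flow has the form (\ref{eq:formula}), with (\ref{eq:c}) forced by the second condition in (\ref{eq:lag}).

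\smallskip
{\em Continuous dependence.} Choose $\sigma<1/M$ with $\tau(\sigma)>T$, and mark with an index $k$ the quantities built from $u_{0,k}$. By (\ref{eq:K}), $K_k$ is defined on $[0,\sigma]$ for large $k$ and $K_k\to K$ in $C^1[0,\sigma]$. Hence $\tau_k(\sigma)>T$ for large $k$, and $s_k\to s$, $a_k\to a$ in $C^1[0,T]$. By (\ref{eq:formula}) and (\ref{eq:c}), the functions $J_k,\dot J_k,\ga_k,\dot\ga_k$ converge uniformly for $t\leq T$. So do the $\ga_k^{-1}$, because $J$ has a positive lower bound there. Therefore $u_k=\dot\ga_k\circ\ga_k^{-1}$ and $\dx u_k=(\dot J_k/J_k)\circ\ga_k^{-1}$ converge uniformly to $u$ and $\dx u$, and then $\dt u_k\to\dt u$ uniformly by (\ref{eq:main}).
\qed

\section{Global Existence for $n\geq3$}
\label{global}

Let $p=\frac{n-1}{n-3}$, with $p=\infty$ when $n=3$, so that $\frac1p+\frac2m=1$. As in \cite{ST}, set
\[
X_n(\tor)=W^{2,p}(\tor),\qquad Y_n(\tor)=W^{1,p}(\tor).
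\]

\begin{theorem}[Saxton and T\i\u{g}lay]
\label{th:global}
Let $n\geq3$ and $u_0\in X_n(\tor)$. Then the classical solution of (\ref{eq:main}) exists for all $t\geq0$, it satisfies $\|\dxx u(\cdot,t)\|_p=\|u_0''\|_p$, and for every $T>0$
\[
u\in C^0([0,T],X_n(\tor))\cap C^1([0,T],Y_n(\tor)).
\]
For $n>3$ this holds in the norm topologies. For $n=3$ it holds in the weak-$*$ topologies, and in the norm topologies if $u_0\in C^2(\tor)$.
\end{theorem}

The topology is not specified in \cite{ST}. The example at the end of this section shows that the qualification for $n=3$ cannot be removed.

\medskip\noindent
{\bf Proof.}
Constant data give constant solutions, so assume $M>0$. We have $K(s)^2=\|(1-sg)^{-2}\|_{m/2}$, and $m/2\geq1$ because $n\geq3$. Minkowski's integral inequality, which holds for nonnegative functions with infinite values allowed, gives
\begin{equation}
\frac{T_*}{m}=\int_0^{1/M}\Big\|\frac1{(1-sg)^2}\Big\|_{m/2}ds\;\geq\;\Big\|\int_0^{1/M}\frac{ds}{(1-sg)^2}\Big\|_{m/2}=\Big\|\frac1{M-g}\Big\|_{m/2}.
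\label{eq:key}
\end{equation}
Let $g(x_0)=M$. By H\"older's inequality,
\begin{equation}
M-g(x)\leq\|u_0''\|_p\,|x-x_0|^{2/m}\qquad\mbox{for }|x-x_0|\leq\tfrac12 .
\label{eq:holder}
\end{equation}
So $(M-g)^{-m/2}$ is at least a positive multiple of $|x-x_0|^{-1}$, which is not integrable. Hence $T_*=\infty$.

It remains to read off the regularity. At each time $\ga$ is a $C^1$ diffeomorphism and the right side of (\ref{eq:ux}) is a smooth function of $g$, so $\dx u$ is absolutely continuous. Differentiating (\ref{eq:ux}) in $x$ gives $(\dxx u\circ\ga)\,J=u_0''/w^2$ almost everywhere, that is,
\begin{equation}
\dxx u\circ\ga=u_0''\,J^{-1/p}.
\label{eq:uxx}
\end{equation}
A change of variables now gives $\|\dxx u(\cdot,t)\|_p=\|u_0''\|_p$, the conservation law of \cite{ST}.

Since $\dx u$ is continuous and $\dxx u$ is bounded in $L^p$, the map $t\mapsto\dxx u$ is weakly continuous in $L^p$ (weak-$*$ if $p=\infty$). For $1<p<\infty$, weak convergence together with convergence of the norms implies strong convergence, so the map is continuous in norm. If $p=\infty$ and $u_0\in C^2(\tor)$, it is continuous in norm because $\dxx u=u_0''\circ\gi$. Finally, by (\ref{eq:split}),
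\begin{equation}
\dx\dt u=-u\,\dxx u+\tfrac1m(\dx u)^2+f(t),
\label{eq:uxt}
\end{equation}
so $t\mapsto\dt u$ is continuous into $Y_n(\tor)$ in the same sense. Integrating in time gives $u\in C^1([0,T],Y_n(\tor))$.
\qed

\medskip
We remark that the proof of $T_*=\infty$ used the data only through a bound of the form (\ref{eq:holder}) at a single maximum point. In particular, classical solutions are global whenever $u_0'$ is H\"older continuous with exponent $\frac2{n-1}$. For $n=3$ the norm in (\ref{eq:key}) is that of $L^1$, and equality holds by Tonelli's theorem. The lifespan for arbitrary $u_0\in C^1(\tor)$ is then exactly
\[
T_*=2\int_\tor\frac{dx}{\max u_0'-u_0'(x)} .
\]
This is finite if $u_0'$ has a single maximum, at a cusp of order less than one, in agreement with the three-dimensional singularities found in \cite{SS2}.

To see why the weak-$*$ topology is needed when $n=3$, take $u_0(0)=1$, with $u_0''=1$ on $(0,\frac12)$ and $u_0''=-1$ on $(-\frac12,0)$. Then $\ga(0,t)=t+o(t)$. For small $t>0$, (\ref{eq:uxx}) gives $\dxx u=-1$ on the interval $(0,\ga(0,t))$, where $u_0''=1$. Thus $\|\dxx u(\cdot,t)-u_0''\|_\infty=2$. Since $u$ is close to $1$ on that interval, (\ref{eq:uxt}) shows that $\dx\dt u$ also fails to be continuous at $t=0$ in the $L^\infty$ norm.

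\end{document}
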